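\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qustn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\Alg}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathsf P}
\newcommand{\Op}{\operatorname{Op}}

\title{A characterization of geometric property (T)\\ for warped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
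We determine when the discretized warped cone of a Lipschitz action on a closed Riemannian manifold has geometric property (T). This happens if and only if the action has spectral gap, its orbit equivalence relation has property (T), and it preserves no nonzero measurable field of positive semidefinite quadratic forms on the tangent bundle. The action need not be free or measure preserving.

As applications, we rule out geometric property (T) for isometric, conformal and contact actions, and for all actions on surfaces. We also construct free actions whose warped cones have geometric property (T), including one by a group without property (T).
\end{abstract}

\section{Introduction}

To an action of a finitely generated group $G$ on a compact metric space $M$, Roe \cite{Roe} attached the warped cone, an unbounded metric space whose large scale geometry records the dynamics. The disjoint union of its levels at a sequence of scales $t(n)\to\infty$ is called a warped system. For a Lipschitz action on a closed manifold these levels are uniformly quasi-isometric to graphs of bounded degree. In the volume preserving case, Vigolo \cite{Vig} proved that the graphs are expanders exactly when the action has spectral gap.

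Geometric property (T), due to Willett and Yu \cite{WY}, strengthens expansion by asking for a spectral gap in every representation of the algebra of controlled operators. A box space has this property if and only if the group has property (T). Winkel \cite{Win} extended the definition to non-discrete spaces and asked for an analogue of this fact.

\begin{qustn}[{\cite[Question 11.2]{Win}}]\label{q}
Does every ergodic action of a property (T) group by diffeomorphisms of a compact manifold have a warped system with geometric property (T)?
\end{qustn}

Deng and Toyota \cite{DT} showed that the answer is no: the property fails for a dense subgroup of a compact Lie group acting by translations. Toyota \cite{Toy} then proved three further results. The property fails for every free isometric action. It holds for $SL_m(\Z)\curvearrowright\mathbb T^m$ with $m\ge3$ and $t(n)=n$. For free probability measure preserving Lipschitz actions, it forces $G$ to have property (T).

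We give a necessary and sufficient condition. Throughout, $M$ is a closed Riemannian manifold of dimension $m\ge1$, scaled so that its volume $\mu$ is a probability measure. The group $G$ has a finite symmetric generating set $S$ and acts by Lipschitz homeomorphisms. We assume that $G$ is transitive on the components of $M$; otherwise each orbit of components can be treated separately. The action has \emph{spectral gap} if there is $\kappa>0$ with
\begin{equation}\label{gap}
\kappa\Big\|\xi-\int\xi\,d\mu\Big\|^2\le\sum_{s\in S}\|\xi\circ s-\xi\|^2\qquad(\xi\in L^2(M,\mu)).
\end{equation}
By Rademacher's theorem, the derivative $D_xg$ exists almost everywhere. An \emph{invariant form} is a measurable family of positive semidefinite quadratic forms $q_x$ on $T_xM$ such that $q_{gx}\circ D_xg=q_x$ for all $g$ and almost all $x$. It is \emph{trivial} if it vanishes almost everywhere.

\begin{thm}\label{main}
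For any sequence $t(n)\to\infty$, the warped system of $G\curvearrowright M$ has geometric property (T) if and only if the following three conditions hold:
\begin{enumerate}[(i)]
\item the action has spectral gap;
\item the orbit equivalence relation on $(M,\mu)$ has property (T);
\item every invariant form is trivial.
\end{enumerate}
\end{thm}

In particular, the property does not depend on the scales. None of the three conditions can be omitted (Remark \ref{indep}). For volume preserving actions, the theorem says exactly when Question \ref{q} has a positive answer.

\begin{cor}\label{vol}
Suppose that the action preserves $\mu$.
\begin{enumerate}[(1)]
\item If $G$ has property (T), then the warped system has geometric property (T) if and only if the action is ergodic and every invariant form is trivial.
\item If the action is essentially free and the warped system has geometric property (T), then $G$ has property (T).
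\end{enumerate}
\end{cor}

For free actions, part (2) is due to Toyota \cite{Toy}. An invariant Riemannian metric is a nontrivial invariant form, so Theorem \ref{main} also contains the non-existence theorems of \cite{DT,Toy}. Many other geometric structures are obstructions as well.

\begin{cor}\label{obs}
The warped system does not have geometric property (T) if $\dim M\le2$. Nor does it if the action preserves a measurable Riemannian metric, conformal structure or Lorentz metric, or a measurable subbundle of $TM$ of codimension $1$ or $2$, such as a contact structure.
\end{cor}

Together with Toyota's example, this shows that geometric property (T) occurs in dimension $m$ if and only if $m\ge3$. That example is not a free action. Our criterion produces free ones.

\begin{thm}\label{ex}
There are warped systems with geometric property (T) that come from
\begin{enumerate}[(1)]
\item a free, real-analytic, volume preserving action on a closed manifold;
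\item a free Lipschitz action on a closed manifold by a group without property (T).
\end{enumerate}
\end{thm}

Thus measure preservation cannot be dropped from the third result of \cite{Toy}, which is presented there as the measure preserving case of \cite[Question 11.6]{Win}.

The proof of Theorem \ref{main} rests on the picture that, near a typical point $p$, a high level of the warped cone looks like the union of the tangent spaces along the orbit of $p$. For isometric actions this picture is familiar from \cite{dLV,SW}. We show that spectral gap disposes of all representations that are not carried by typical points. The remaining ones give spectral measures on $T^*M$.

Several ideas are borrowed. The separation of a local Laplacian from a group Laplacian comes from \cite{DT}. For sequences of graphs, geometric property (T) was related to property (T) of measured groupoids in \cite{AF,AD}. Spectral measures on a dual vector space are the classical tool for relative property (T) \cite{Bur,CT}. Our symbol calculus is a measurable version of that of the tangent groupoid \cite{Con}, and the use of measurable invariant metrics goes back to Zimmer \cite{ZimB}.

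Section 2 contains definitions and preliminary lemmas. In Section 3 we compare the Laplacians of a warped system with their infinitesimal models, and in Section 4 we prove Theorem \ref{main}. Section 5 contains the applications and some remarks. Two kernel estimates are proved in the appendix.

\section{Preliminaries}

\subsection{Geometric property (T)}

Let $X$ be a metric measure space of bounded geometry in the sense of \cite{Win}; infinite distances are allowed. A set $E\subset X\times X$ is controlled if the distance is bounded on it. Let $\C_{\rm cs}[X]$ be the $*$-algebra of bounded operators on $L^2(X)$ with controlled support. Each measurable symmetric controlled set $E$ has a Laplacian
\[
(\Delta_E\xi)(x)=\int_{\{y:(x,y)\in E\}}(\xi(x)-\xi(y))\,dy .
\]
We say that a positive operator \emph{has gap $\gamma$} if its spectrum lies in $\{0\}\cup[\gamma,\infty)$. Representations of $\C_{\rm cs}[X]$ are always unital $*$-representations on Hilbert spaces.

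\begin{dfn}[\cite{Win}]\label{defT}
The space $X$ has \emph{geometric property (T)} if there are a measurable symmetric controlled set $E$ and $\gamma>0$ with the following property. In every representation $\rho$, the operator $\rho(\Delta_E)$ has gap $\gamma$, and $\ker\rho(\Delta_E)\subset\ker\rho(\Delta_F)$ for all measurable symmetric controlled sets $F$.
\end{dfn}

\subsection{Warped systems}

Let $d$ be the Riemannian distance and $|g|$ the word length. For $t>0$ the warped metric is
\[
\delta^t_G(x,y)=\inf\sum_i\big(t\,d(g_ix_i,x_{i+1})+|g_i|\big),
\]
where the infimum runs over finite sequences $x=x_0,\dots,x_N=y$ in $M$ and $g_i\in G$. The warped system is $X=\bigsqcup_nX_n$, where $X_n=(M,\delta_G^{t(n)})$ and distinct levels are at infinite distance. We write $t$ for $t(n)$ and $\delta$ for the metric of $X$. The level $X_n$ is bounded and carries the measure $\mu_t=t^m\mu$. If $\lambda\ge1$ is a Lipschitz constant for all generators, then
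\begin{equation}\label{ball}
\delta(x,y)\le R\ \Longrightarrow\ t\,d(gx,y)\le R\lambda^R\ \text{ for some $g$ with }|g|\le R .
\end{equation}

Put $\Alg=\C_{\rm cs}[X]$. Its elements are the bounded sequences $T=(T_n)$ of operators on $L^2(M,\mu)$ that have \emph{propagation at most $R$} for some $R$. This means that $\chi_UT\chi_{U'}=0$ whenever $\delta(U,U')>R$. We write $T\preceq T'$ if $T'-T$ is a finite sum of elements $B^*B$ with $B\in\Alg$. The letter $C$ denotes constants that do not depend on $n$ or on a representation.

Partition $X_n$ into the Borel Voronoi \emph{cells} of a maximal $1/(6t)$-separated subset of $(M,d)$. A cell $Q$ has $d$-diameter at most $1/(3t)$, and $C^{-1}\le\mu_t(Q)\le C$. Let $N_R(Q)$ be the union of the cells $Q'$ with $\delta(Q,Q')\le R$. By \eqref{ball}, it contains at most $N(R)$ cells, where $N(R)$ depends only on $R$.

\begin{lem}\label{local}
\begin{enumerate}[(1)]
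\item If $T_Q$ are uniformly bounded positive operators on the spaces $L^2(N_R(Q))$, then $\sum_QT_Q\succeq0$.
\item If $T\in\Alg$ has propagation at most $R$, then $T^*T\preceq N(R)\|T\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Colour the cells with finitely many colours so that the sets $N_R(Q)$ of any one colour are disjoint. The sum of the $T_Q$ of one colour is the square of the sum of their square roots, which lies in $\Alg$. This proves (1). For (2), write $T^*T=\sum_QT^*\chi_QT$ and apply (1) to $\|T\|^2\chi_{N_R(Q)}-T^*\chi_QT$.
\end{proof}

By (2), the algebra $\Alg$ has a maximal $C^*$-completion, and every positive functional on $\Alg$ has a bounded GNS representation.

\subsection{The orbit relation and the derivative}

Fix a Borel orthonormal frame $e_x:\R^m\to T_xM$. We use it to identify $TM$ and $T^*M$ with $M\times\R^m$, and we abbreviate $\exp_x(e_xv)$ to $x+v$. Let $A(g,x)\in GL_m(\R)$ be the matrix of $D_xg$, so that
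\begin{equation}\label{diff}
g(x+v)=gx+\big(A(g,x)v+o(|v|)\big).
\end{equation}
We discard invariant null sets whenever convenient. Then $A$ is a cocycle. Since $D_xg$ is the identity at almost every fixed point of $g$, the matrix $A(g,x)$ depends only on the pair $(gx,x)$. The group acts on $T^*M$ by $g(x,\eta)=(gx,\eta\circ A(g,x)^{-1})$.

Let $J_g(x)=|\det A(g,x)|$ and $K_g\xi=\xi\circ g^{-1}$. We regard $K_g$ and $f\in L^\infty(M)$ as constant sequences in $\Alg$. Change of variables gives
\begin{equation}\label{adj}
K_g^*=J_gK_{g^{-1}},\qquad K_g^*fK_g=(f\circ g)J_g .
\end{equation}

Let $\RR=\{(gx,x):g\in G,\ x\in M\}$. A \emph{representation} of $\RR$ is a measurable map $\pi:\RR\to U(\VV)$, with $\VV$ a separable Hilbert space, such that $\pi(x,y)\pi(y,z)=\pi(x,z)$. It acts on sections $\zeta:M\to\VV$ by $(K^\pi_g\zeta)(x)=\pi(x,g^{-1}x)\zeta(g^{-1}x)$. A unit section is one with $\|\zeta(x)\|=1$ almost everywhere.

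\begin{dfn}[\cite{Zim,Ana}]
The relation $\RR$ has \emph{property (T)} if the following holds. Whenever a representation has unit sections $\zeta_j$ with $K_g^\pi\zeta_j-\zeta_j\to0$ in measure for each $g$, it has an invariant unit section.
\end{dfn}

On $L^2(M;\VV)$ put $\Delta_\pi=\sum_{s\in S}(1-K_s^\pi)^*(1-K_s^\pi)$. The first identity in \eqref{adj} also holds for $K_g^\pi$, so
\begin{equation}\label{pointwise}
(\Delta_\pi\zeta)(x)=\sum_{s\in S}(1+J_s(x))\big(\zeta(x)-\pi(x,sx)\zeta(sx)\big).
\end{equation}
For the trivial representation on $\C$ we write $\Delta_G$ instead of $\Delta_\pi$.

\begin{lem}\label{uniform}
Conditions (i) and (ii) hold together if and only if the action is ergodic and all the operators $\Delta_\pi$ have a common gap.
\end{lem}

\begin{proof}
Assume ergodicity and a common gap. The trivial representation gives (i). If $\pi$ has almost invariant unit sections, then $0$ is in the spectrum of $\Delta_\pi$, hence is an eigenvalue. An eigenvector is an invariant section, and its pointwise norm is constant. This gives (ii).

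Conversely, assume (i) and (ii). The action is ergodic, so pointwise inner products of invariant sections are constant. Hence each $\pi$ is the sum of a multiple of the trivial representation and a representation without nonzero invariant sections. Condition (i) handles the first summand. Suppose there is no uniform positive lower bound for $\Delta_\pi$ on representations of the second kind. Taking a direct sum, we get one such $\pi$ and norm one vectors $\zeta_j$ with $\langle\Delta_\pi\zeta_j,\zeta_j\rangle\to0$. By \eqref{gap}, the functions $x\mapsto\|\zeta_j(x)\|$ tend to $1$ in $L^2$. Normalizing pointwise gives almost invariant unit sections, which contradicts (ii).
\end{proof}

\begin{lem}\label{div}
Assume (i). Then every real $f\in L^\infty(M)$ satisfies
\[
f-\int f\,d\mu=\sum_{s\in S}(K_s^*u_sK_s-u_s)
\]
for some $u_s\in L^\infty(M)$ with $\|u_s\|_\infty\le C\|f\|_\infty$.
\end{lem}

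\begin{proof}
Let $h\in L^1(M)$ be real. Apply \eqref{gap} to the characteristic functions of the sets $\{h>r\}$ and integrate in $r$. This gives $\|h-\int h\|_1\le C\sum_s\|K_sh-h\|_1$. By the Hahn--Banach theorem there are $u_s$, bounded as claimed, with $\int f\,(h-\int h)=\sum_s\int u_s(K_sh-h)$ for all $h$. Now change variables and use \eqref{adj}.
\end{proof}

The next lemma produces forms from measures, with no moment assumption.

\begin{lem}\label{form}
Let $V$ be a real vector space of dimension $m$. To each Borel probability measure $\nu$ on $V^*\setminus\{0\}$ one can assign a nonzero positive semidefinite form $q_\nu$ on $V$, so that the assignment is Borel and $GL(V)$-equivariant.
\end{lem}

\begin{proof}
Let $\eta_1,\dots,\eta_m$ be independent with law $\nu$. Let $w(\eta)$ be the probability that $\eta$ is a linear combination of them with coefficients in $[-1,1]$. Any $m+1$ covectors satisfy a linear relation. Dividing by its largest coefficient expresses one of them as such a combination of the others. By symmetry, $\int w\,d\nu\ge\frac1{m+1}$, so $B=\{w\ge\frac1{m+1}\}$ has positive measure. The set $B$ is bounded, because $w(\eta)$ is at most the probability that $\sum|\eta_i|\ge|\eta|$. Put $q_\nu(v)=\int_B\eta(v)^2\,d\nu(\eta)$.
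\end{proof}

\section{Laplacians}

Define the local Laplacian $L\in\Alg$ and the Laplacian $\Delta\in\Alg$ by
\[
(L_n\xi)(x)=\int_{t\,d(x,y)<1}(\xi(x)-\xi(y))\,d\mu_t(y),\qquad \Delta=L+\Delta_G .
\]
The quadratic form of $\Delta$ is the integral of the energy density
\[
\mathsf e_\xi(x)=\frac12\int_{t\,d(x,y)<1}|\xi(x)-\xi(y)|^2d\mu_t(y)+\sum_{s\in S}|\xi(x)-\xi(s^{-1}x)|^2 .
\]
The following local Poincar\'e inequality is proved in the appendix.

\begin{lem}\label{poincare}
For every $R$ there are $R'$ and $C$ such that, for all cells $Q$ and all $\xi$,
\[
\iint_{N_R(Q)\times N_R(Q)}|\xi(x)-\xi(y)|^2d\mu_t(x)\,d\mu_t(y)\le C\int_{N_{R'}(Q)}\mathsf e_\xi\,d\mu_t .
\]
\end{lem}

\begin{prop}\label{criterion}
The warped system has geometric property (T) if and only if the operators $\rho(\Delta)$, for all representations $\rho$ of $\Alg$, have a common gap.
\end{prop}

\begin{proof}
Let $D_U$ be the projection of $L^2(U)$ onto the functions of mean zero. Its quadratic form is $\frac1{2\mu_t(U)}\iint_{U\times U}|\xi(x)-\xi(y)|^2$. Put $\Theta_R=\sum_QD_{N_R(Q)}$.

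Let $T$ be $\Delta$ or some $\Delta_F$. Integrating its energy density over each cell gives $T=\sum_QT_Q$. For some $R$, the $T_Q$ are uniformly bounded positive operators on $L^2(N_R(Q))$ that kill constants. By Lemma \ref{local}, $T\preceq C\Theta_R$. The same lemma gives $\Theta_R\preceq C\Delta_E$ for $E=\{\delta<2R+2\}$. Combined with Lemma \ref{poincare}, it also gives $\Theta_R\preceq C\Delta$. Hence
\[
\Delta_F\preceq C_F\Delta\ \text{ for every }F,\qquad \Delta\preceq C\Delta_{E_0}\ \text{ for some }E_0 .
\]
If $0\le a\le Cb$ have the same kernel and $a$ has gap $\gamma$, then $b$ has gap $\gamma/C$. So if $E$ satisfies Definition \ref{defT}, then $\rho(\Delta)$ has the same kernel as $\rho(\Delta_E)$ and inherits a uniform gap. Conversely, a uniform gap for $\Delta$ shows that $E_0$ satisfies Definition \ref{defT}.
\end{proof}

\subsection{Tangent Laplacians}

\begin{dfn}
A \emph{tangent representation} $(\pi,\tau)$ consists of a representation $\pi$ of $\RR$ on $\VV$ and a measurable family of strongly continuous unitary representations $\tau_x$ of $\R^m$ on $\VV$, such that
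\begin{equation}\label{cov}
\pi(gx,x)\,\tau_x(v)=\tau_{gx}(A(g,x)v)\,\pi(gx,x).
\end{equation}
Its Laplacian on $L^2(M;\VV)$ is $\Delta_{\pi,\tau}=L_\tau+\Delta_\pi$, where
\[
(L_\tau\zeta)(x)=\int_{|v|<1}(1-\tau_x(v))\zeta(x)\,dv .
\]
\end{dfn}

\begin{prop}\label{transfer}
If $\rho(\Delta)$ has gap $\gamma$ for all $\rho$, then every $\Delta_{\pi,\tau}$ has gap $\gamma$.
\end{prop}

\begin{proof}
Let $\zeta:M\to\VV$ be measurable with $\|\zeta(x)\|\le1$. We construct a positive functional $\varphi$ on $\Alg$ with
\begin{equation}\label{moments}
\varphi(\Delta)=\langle\Delta_{\pi,\tau}\zeta,\zeta\rangle,\qquad\varphi(\Delta^2)=\|\Delta_{\pi,\tau}\zeta\|^2 .
\end{equation}
Its GNS representation shows that $\varphi(\Delta^2)\ge\gamma\varphi(\Delta)$. Since bounded sections are dense, we get $\Delta_{\pi,\tau}^2\ge\gamma\Delta_{\pi,\tau}$, as required.

\emph{Step 1: local sections.} For $p\in M$ put $\Phi_g(p,v)=\pi(p,gp)\tau_{gp}(v)\zeta(gp)$. We define $\zeta_{n,p}:M\to\VV$ as follows. Given $y$, let $g$ be the first element, in a fixed enumeration of $G$, that minimizes $|g|+t\,d(gp,y)$. If $d(gp,y)$ is less than the injectivity radius, write $y=gp+v/t$ in normal coordinates and put $\zeta_{n,p}(y)=\Phi_g(p,v)$. Otherwise put $\zeta_{n,p}(y)=0$. Then
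\begin{equation}\label{model}
\zeta_{n,p}(gp+v/t)=\Phi_g(p,v)\qquad(|g|\le R,\ |v|\le R)
\end{equation}
for all $n\ge n(p,R)$. Indeed, the minimizer $g'$ satisfies $|g'|\le2R$ and $d(g'p,gp)\le3R/t$, which forces $g'p=gp$ for large $n$.

\emph{Step 2: change of base point.} We claim that for all $R,\varepsilon>0$ there are a set $\Omega$ with $\mu(\Omega)>1-\varepsilon$ and numbers $\varepsilon_n\to0$ with the following property. If $p,p'\in\Omega$ and $\delta(p,p')\le R$ in $X_n$, then some unitary $u$ of $\VV$ satisfies
\begin{equation}\label{consistent}
\|\zeta_{n,p}(y)-u\,\zeta_{n,p'}(y)\|\le\varepsilon_n\quad\text{whenever }\delta(p',y)\le R .
\end{equation}
Put $R_1=R\lambda^R$ and $R_2=2\lambda^RR_1+1$. By the theorems of Lusin and Egorov, there is a compact set $\Omega_0$ of measure as close to $1$ as we like on which the following hold. The threshold $n(\cdot,R_2)$ is bounded. For $|g|\le R$, the estimate \eqref{diff} is uniform, and the maps $x\mapsto e_{gx}$ and $x\mapsto\Phi_g(x,\cdot)\in C(\{|v|\le R_2\};\VV)$ are continuous. Let $\Omega=\bigcap_{|h|\le R}h^{-1}\Omega_0$.

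By \eqref{ball}, we can write $p'=x+v/t$ with $x=hp$, and $y=gp'+w/t$, where $|g|,|h|\le R$ and $|v|,|w|\le R_1$. Both $x$ and $p'$ lie in $\Omega_0$. Therefore, with uniform error terms,
\[
y=gx+\big(A(g,x)v+w+o(1)\big)/t .
\]
By \eqref{model} and \eqref{cov},
\[
\zeta_{n,p}(y)=\pi(p,x)\tau_x(v)\,\Phi_g(x,w+o(1)),\qquad\zeta_{n,p'}(y)=\Phi_g(p',w).
\]
Uniform continuity gives \eqref{consistent} with $u=\pi(p,x)\tau_x(v)$.

\emph{Step 3: the functional.} Let $T_n$ act on $L^2(M,\mu;\VV)$ as $T_n\otimes1$, and let $\mathbb E_{p\in Q}$ denote the average over $Q$. Put
\[
\varphi_n(T)=\sum_{Q\subset X_n}\mathbb E_{p\in Q}\langle T_n\zeta_{n,p},\chi_Q\zeta_{n,p}\rangle .
\]
Each term is $O(\mu(Q))$, so we may define $\varphi(T)=\lim_\omega\varphi_n(T)$ for a free ultrafilter $\omega$. Let $T$ have propagation at most $R$. Put
\begin{align*}
b_{Q,Q'}(p)&=\langle\chi_{Q'}T_n\zeta_{n,p},T_n\chi_Q\zeta_{n,p}\rangle,\\
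\psi_n(T)&=\sum_{Q'\subset X_n}\mathbb E_{p'\in Q'}\|\chi_{Q'}T_n\zeta_{n,p'}\|^2 .
\end{align*}
Then
\[
\varphi_n(T^*T)-\psi_n(T)=\sum_{Q,Q'}\mathbb E_{p\in Q}\,\mathbb E_{p'\in Q'}\big(b_{Q,Q'}(p)-b_{Q,Q'}(p')\big).
\]
The number $b_{Q,Q'}(p)$ is $O(t^{-m})$ and vanishes unless $Q\subset N_R(Q')$. It depends only on the restriction of $\zeta_{n,p}$ to $N_R(Q')$, and it does not change if $\zeta_{n,p}$ is multiplied by a unitary of $\VV$. Apply Step 2 with $R+1$ in place of $R$. The pairs $(p,p')\in\Omega\times\Omega$ contribute $O(\varepsilon_n)$, and the other pairs contribute $O(\varepsilon)$. Since $\varepsilon$ is arbitrary, $\varphi(T^*T)=\lim_\omega\psi_n(T)\ge0$.

\emph{Step 4: the moments.} Let $p$ be a Lebesgue point of all the $J_s$. Let $y=p+v/t$ range over the cell containing $p$. For large $n$ we have $\zeta_{n,p}(y)=\tau_p(v)\zeta(p)$. By \eqref{model}, \eqref{diff} and \eqref{cov}, uniformly in $y$,
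\begin{align*}
\zeta_{n,p}(sy)&=\tau_p(v)\pi(p,sp)\zeta(sp)+o(1),\\
(L_n\zeta_{n,p})(y)&=\int_{|w-v|<1}(\tau_p(v)-\tau_p(w))\zeta(p)\,dw+o(1)=\tau_p(v)(L_\tau\zeta)(p)+o(1).
\end{align*}
Also $J_s(y)-J_s(p)\to0$ in mean square over the cell. By \eqref{pointwise},
\[
(\Delta_n\zeta_{n,p})(y)-\tau_p(v)(\Delta_{\pi,\tau}\zeta)(p)\longrightarrow0
\]
in mean square over the cell. All these functions are uniformly bounded. Integrating in $p$ gives $\varphi_n(\Delta)\to\langle\Delta_{\pi,\tau}\zeta,\zeta\rangle$ and $\psi_n(\Delta)\to\|\Delta_{\pi,\tau}\zeta\|^2$. This proves \eqref{moments}.
\end{proof}

\subsection{Symbols}

Let $\mathcal S$ be the space of bounded Borel functions $k$ on $M\times\R^m$ that vanish for $|v|>R$, for some $R$. It is a $*$-algebra under convolution in $v$, with $k^*(x,v)=\overline{k(x,-v)}$. We say that $k_j\to k$ \emph{boundedly} if $k_j\to k$ in $L^2$, with a common bound on $\|k_j\|_\infty$ and a common $R$. Put
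\[
(g\cdot k)(x,v)=J_{g^{-1}}(x)\,k(g^{-1}x,A(g^{-1},x)v),\qquad\hat k(x,\eta)=\int k(x,v)e^{i\eta(v)}dv .
\]
Then $\widehat{g\cdot k}=\hat k\circ g^{-1}$ as functions on $T^*M$. Define $\Op(k)\in\Alg$ by
\[
(\Op(k)_n\xi)(x)=\int k(x,v)\,\xi(y)\,d\mu_t(y),\qquad y=x+v/t,
\]
where $y$ ranges over a normal ball of fixed radius about $x$. This operator has propagation at most $R$, and its norm is at most $C_R\|k\|_\infty$ by the Schur test. Clearly $f\Op(k)=\Op(fk)$ for $f\in L^\infty(M)$.

For $T\in\Alg$ let
\[
\|T\|_2=\limsup_n\,t^{-m/2}\|T_n\|_{\rm HS}\in[0,\infty].
\]
We have $\|BTB'\|_2\le\|B\|\|T\|_2\|B'\|$. Write $T\sim T'$ if $\|T-T'\|_2=0$. The next lemma is also proved in the appendix.

\begin{lem}\label{symbol}
For $k,k'\in\mathcal S$ and $g\in G$, we have $\|\Op(k)\|_2=\|k\|_{L^2}$ and
\begin{gather*}
\Op(k)^*\sim\Op(k^*),\qquad\Op(k)\Op(k')\sim\Op(k*k'),\\
K_g\Op(k)K_g^{-1}\sim\Op(g\cdot k).
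\end{gather*}
\end{lem}

\section{Proof of the main result}

We prove the two directions of Theorem \ref{main} separately, using Proposition \ref{criterion} in both.

\subsection{The conditions are necessary}

Suppose that $\rho(\Delta)$ has gap $\gamma$ for all $\rho$. The kernel of $\Delta_n$ on $L^2(M)$ consists of the constants. Hence
\[
\gamma\Big\|\xi-\int\xi\,d\mu\Big\|^2\le\langle L_n\xi,\xi\rangle+\langle\Delta_G\xi,\xi\rangle .
\]
For continuous $\xi$, the first term on the right tends to $0$ as $n\to\infty$. By density, (i) holds, and in particular the action is ergodic. Proposition \ref{transfer} with trivial $\tau$ shows that every $\Delta_\pi$ has gap $\gamma$. So (ii) holds by Lemma \ref{uniform}.

Suppose that $q$ is a nontrivial invariant form. Its rank $r\ge1$ is constant by ergodicity. Choose measurable linear surjections $\theta_x:\R^m\to\R^r$ with $q_x(v)=|\theta_xv|^2$. Invariance gives $\theta_{gx}A(g,x)=O(gx,x)\theta_x$ for a cocycle $O:\RR\to O(r)$. Let $\VV=L^2(S^{r-1})$, and let $\pi$ act through $O$ by rotations. For $\varepsilon>0$, let $\tau_x(v)$ be multiplication by the function $u\mapsto e^{i\varepsilon\langle\theta_xv,u\rangle}$. Then $(\pi,\tau)$ is a tangent representation, and $L_\tau$ is multiplication by
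\[
\ell_\varepsilon(x,u)=\int_{|v|<1}\big(1-\cos(\varepsilon\langle\theta_xv,u\rangle)\big)\,dv .
\]
This function is strictly positive, because $\theta_x$ is surjective. So $\Delta_{\pi,\tau}$ is injective, and Proposition \ref{transfer} gives $\Delta_{\pi,\tau}\ge\gamma$. But the constant section $1$ is killed by $\Delta_\pi$, and $\langle L_\tau1,1\rangle=\int\ell_\varepsilon\to0$ as $\varepsilon\to0$. This contradiction proves (iii).

\subsection{The conditions are sufficient}

Assume (i), (ii) and (iii). The spectrum of $\Delta$ in the maximal completion is detected by irreducible representations. So it suffices to find a common gap for $\rho(\Delta)$ with $\rho:\Alg\to B(\HH)$ irreducible. Bounded scalar sequences are central in $\Alg$, so $\rho$ acts on them as $\lim_\omega$ for an ultrafilter $\omega$ on $\mathbb N$.

If $\omega$ is principal, then $\rho$ factors through the $C^*$-algebra $B(L^2(X_n))$ for some $n$. There $\Delta_n$ has gap $\kappa$ by \eqref{gap}. From now on $\omega$ is free.

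\emph{Step 1: a dichotomy.} Call a sequence $(T^{(j)})_j$ in $\Alg$ \emph{null} if its norms and propagations are bounded and $\|T^{(j)}\|_2\to0$. Let $\HH_0$ be the set of vectors $\xi$ such that $\rho(T^{(j)})\xi\to0$ for every null sequence. It is a closed subspace by Lemma \ref{local}(2). It is invariant, because $(T^{(j)}B)_j$ is again null for $B\in\Alg$. Thus $\HH_0=0$ or $\HH_0=\HH$.

Let $\mathcal Q$ be the set of all cells. The bounded functions that are constant on cells form a subalgebra $C(\beta\mathcal Q)$ of $\Alg$. The state $f\mapsto\lim_\omega\int f_n\,d\mu$ defines a Radon probability measure $\mu_\omega$ on $\beta\mathcal Q$. Each $\xi\in\HH$ has a spectral measure $\nu_\xi$ on $\beta\mathcal Q$.

We claim that $\nu_\xi\ll\mu_\omega$ implies $\xi\in\HH_0$. Let $T$ have propagation at most $R$, and let $U$ be the union of the cells with $\|T\chi_Q\|_{\rm HS}>\varepsilon$. Counting cells gives $\mu_\omega(U)\le C\varepsilon^{-2}\|T\|_2^2$. The operators $T\chi_Q$ have ranges in $L^2(N_R(Q))$, so $\|T(1-\chi_U)\|\le N(R)^{1/2}\varepsilon$. By Lemma \ref{local}(2),
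\[
\|\rho(T)\xi\|\le N(R)\,\varepsilon\|\xi\|+N(R)^{1/2}\|T\|\,\nu_\xi(U)^{1/2}.
\]
Apply this along a null sequence and then let $\varepsilon\to0$. The claim follows.

\emph{Step 2: the case $\HH_0=0$.} Let $\xi$ be a unit vector. Then $\nu_\xi$ is singular with respect to $\mu_\omega$. Otherwise a spectral projection of $\xi$ would be a nonzero vector in $\HH_0$. Clopen sets approximate Borel sets in measure, so there are unions of cells $U$ with $\nu_\xi(U)-\mu_\omega(U)$ arbitrarily close to $1$. Apply Lemma \ref{div} to $\chi_U$ on each level. This gives uniformly bounded functions $u_s$ on $X$ such that
\begin{align*}
\nu_\xi(U)-\mu_\omega(U)&=\sum_s\big(\langle\rho(u_s)\rho(K_s)\xi,\rho(K_s)\xi\rangle-\langle\rho(u_s)\xi,\xi\rangle\big)\\
&\le C\sum_s\|\rho(K_s)\xi-\xi\|\le C'\langle\rho(\Delta)\xi,\xi\rangle^{1/2}.
\end{align*}
Hence $\rho(\Delta)\ge(C')^{-2}$, with $C'$ independent of $\rho$.

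For the rest of the proof, $\HH_0=\HH$.

\emph{Step 3: a reducing subspace.} Now $T\sim T'$ implies $\rho(T)=\rho(T')$. By Lemma \ref{symbol}, $\rho[k]:=\rho(\Op(k))$ defines a $*$-representation of $\mathcal S$. If $k_j\to k$ boundedly, then $\rho[k_j]\to\rho[k]$ strongly. Moreover,
\begin{equation}\label{rules}
\rho(f)\rho[k]=\rho[fk],\qquad\rho(K_g)\rho[k]=\rho[g\cdot k]\rho(K_g).
\end{equation}
Let $\HH_1$ be the closed span of the ranges of all the $\rho[k]$. By \eqref{rules} and \eqref{adj}, it reduces all $\rho[k]$, $\rho(f)$ and $\rho(K_g)$.

Let $k_0$ be the characteristic function of $\{|v|<1\}$, and let $\beta_m$ be the volume of the unit ball in $\R^m$. The function $x\mapsto\mu_t\{y:t\,d(x,y)<1\}$ tends uniformly to $\beta_m$. Since $\omega$ is free,
\begin{equation}\label{rhoL}
\rho(L)=\beta_m-\rho[k_0].
\end{equation}
So $\HH_1$ reduces $\rho(\Delta)$, and $\rho(\Delta)\ge\beta_m$ on $\HH_1^\perp$. It remains to treat $\HH_1$, and we restrict all operators to it.

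\emph{Step 4: a spectral measure on $T^*M$.} If $f_j\to0$ in measure and the $f_j$ are uniformly bounded, then $f_jk\to0$ boundedly. So $\rho(f_j)\to0$ strongly, and the representation of $L^\infty(M)$ is normal.

Put $k^v(x,w)=k(x,w-v)$. Since $(k^v)^**(k')^v=k^**k'$, the formula
\[
\tau(v)\rho[k]\xi=\rho[k^v]\xi
\]
defines a unitary representation $\tau$ of $\R^m$. It commutes with $\rho(L^\infty(M))$. It is strongly continuous, because $k^v\to k$ boundedly as $v\to0$. Let $\PP$ be the joint projection-valued measure of these two representations on $M\times\R^m=T^*M$. Writing $\PP(F)=\int F\,d\PP$, we have $\rho(f)=\PP(f)$ and $\tau(v)=\PP(e^{i\eta(v)})$. We claim that
\begin{equation}\label{fourier}
\rho[k]=\PP(\hat k)\qquad(k\in\mathcal S).
\end{equation}

First let $k(x,v)=f(x)a(v)$ with $a\in C_c(\R^m)$. For $k'\in\mathcal S$, the Riemann sums of $f\int a(v)(k')^v\,dv$ converge boundedly to $k*k'$. Hence $\rho[k]=\rho(f)\int a(v)\tau(v)\,dv=\PP(\hat k)$. A general $k$ is a bounded limit of finite sums $k_j$ of such products. Along a subsequence, $k_j(x,\cdot)\to k(x,\cdot)$ in $L^1$ for almost every $x$. Then the uniformly bounded functions $\hat k_j$ converge to $\hat k$ outside a $\PP$-null set. This proves \eqref{fourier}.

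The functions $\hat k$ include a uniformly dense subset of $C_0(M\times\R^m)$. So \eqref{rules} and \eqref{fourier} imply
\begin{equation}\label{egorov}
\rho(K_g)\PP(F)=\PP(F\circ g^{-1})\rho(K_g)
\end{equation}
for all bounded Borel functions $F$ on $T^*M$.

\emph{Step 5: $\rho(\Delta_G)$ has a uniform gap.} By normality, $\HH_1$ is a direct sum of separable subspaces that reduce $\rho(L^\infty(M))$ and all $\rho(K_g)$. On each of them, the multiplicity function of $L^\infty(M)$ is $G$-invariant, hence constant. So the subspace has the form $L^2(M;\VV)$.

The operator $\rho(K_g)(K_g\otimes1)^{-1}$ commutes with $L^\infty(M)$, and it is unitary because $K_g^*K_g=J_g$. Thus $\rho(K_g)\zeta(x)=\sigma(g,x)\zeta(g^{-1}x)$ for a unitary cocycle $\sigma$. If $U$ is the fixed point set of $g$, then $K_g\chi_U=\chi_U$ in $\Alg$. Hence $\sigma(g,x)=1$ almost everywhere on $U$, and $\sigma$ comes from a representation $\pi$ of $\RR$. On this subspace $\rho(\Delta_G)=\Delta_\pi$. By Lemma \ref{uniform}, $\rho(\Delta_G)$ has a gap $\kappa'$ on $\HH_1$ that does not depend on $\rho$.

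\emph{Step 6: $\ker\rho(\Delta_G)\subset\ker\rho(L)$.} Let $\xi\in\HH_1$ be fixed by all $\rho(K_g)$. Let $\xi'$ be its image under the spectral projection of the complement of the zero section. By \eqref{egorov}, $\xi'$ is fixed as well. Suppose $\xi'\ne0$, and let $\nu=\langle\PP(\cdot)\xi',\xi'\rangle/\|\xi'\|^2$. By \eqref{egorov} and \eqref{adj},
\begin{equation}\label{conformal}
\int F\,d\nu=\int(F\circ g)\,J_g\,d\nu
\end{equation}
for all bounded Borel $F$. The image of $\nu$ on $M$ is absolutely continuous. By \eqref{conformal} its density is $G$-invariant, hence equal to $1$. Disintegrate $\nu=\int\nu_x\,d\mu(x)$, where $\nu_x$ is a probability measure on $T_x^*M\setminus\{0\}$. Then \eqref{conformal} says that $g_*\nu_x=\nu_{gx}$ almost everywhere. By Lemma \ref{form}, $x\mapsto q_{\nu_x}$ is a nontrivial invariant form. This contradicts (iii).

So $\xi$ is spectrally supported on the zero section, where $\hat k_0=\beta_m$. By \eqref{rhoL} and \eqref{fourier}, $\rho(L)\xi=0$.

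Thus, on $\HH_1$, the operator $\rho(\Delta)$ dominates $\rho(\Delta_G)$ and has the same kernel. By Step 5 it has gap $\kappa'$. This completes the proof of Theorem \ref{main}.\qed

\section{Applications and remarks}

We use the standard facts on property (T), lattices and ergodicity of homogeneous actions found in \cite{BHV,Mor,ZimB}.

\begin{proof}[Proof of Corollary \ref{vol}]
Since $\mu$ is invariant, $K^\pi$ is a unitary representation of $G$. Property (T) for $G$ means that $\sum_s(1-s)^*(1-s)$ has a common gap in all unitary representations. So (1) follows from Lemma \ref{uniform} and Theorem \ref{main}. If the action is essentially free, a separable unitary representation $\sigma$ of $G$ defines $\pi(gx,x)=\sigma(g)$. The representation $K^\pi$ contains $\sigma$ on the constant sections. Hence the common gap of Lemma \ref{uniform} passes to $G$, which proves (2).
\end{proof}

Recall that a locally compact second countable group has the Haagerup property if it has a unitary representation with almost invariant vectors whose coefficients vanish at infinity. The next result combines Theorem \ref{main} with a known argument on cocycles into such groups (cf.\ \cite[Section 5]{Ana}).

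\begin{prop}\label{haag}
Let $r\ge1$, and let $H\le GL_r(\R)$ be a closed subgroup with the Haagerup property. Suppose there are measurable linear surjections $\theta_x:T_xM\to\R^r$ such that $\theta_{gx}D_xg=B(g,x)\theta_x$ with $B(g,x)\in H$. Then the warped system does not have geometric property (T).
\end{prop}

\begin{proof}
Assume (i) and (ii); we show that (iii) fails. Let $\sigma$ be a representation of $H$ as above, and put $\pi(gx,x)=\sigma(B(g,x))$. Then $\pi$ has almost invariant unit sections, so it has an invariant unit section $\zeta$. For a vector $\xi$, the functions $f_x(h)=|\langle\zeta(x),\sigma(h)\xi\rangle|$ lie in $C_0(H)$ and satisfy $f_{gx}(B(g,x)h)=f_x(h)$. By ergodicity we can choose $\xi$ so that $f_x\neq0$ for almost all $x$. The sets $U_x=\{f_x>\frac12\max f_x\}$ are nonempty, open and relatively compact, and $U_{gx}=B(g,x)U_x$. With $dh$ a left Haar measure,
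\[
q_x(v)=\int_{U_x}|h^{-1}\theta_xv|^2\,dh
\]
is a nontrivial invariant form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{obs}]
The groups $O(m)$, $\R_{>0}\times O(m)$, $O(1,m-1)$, $GL_1(\R)$ and $GL_2(\R)$ have the Haagerup property \cite{CCJJV}. Apply Proposition \ref{haag} to an adapted measurable frame of $TM$, or of the quotient of $TM$ by the invariant subbundle.
\end{proof}

For homogeneous actions, condition (iii) is a question of linear algebra.

\begin{lem}\label{linear}
For a group acting linearly on a finite-dimensional real vector space $V$, the following are equivalent:
\begin{enumerate}[(a)]
\item some nonzero covector has a bounded orbit;
\item the group preserves a nonzero positive semidefinite form on $V$;
\item the group preserves a probability measure on the set of such forms.
\end{enumerate}
\end{lem}

\begin{proof}
On the span of a bounded orbit in $V^*$ the group preserves an inner product. The sum of the squares of an orthonormal basis then gives (b). Clearly (b) implies (c). Given (c), average the centred Gaussian measures on $V^*$ whose covariances are these forms. This gives an invariant probability measure $\nu$ on $V^*\setminus\{0\}$. The form $q_\nu$ of Lemma \ref{form} is invariant, and any nonzero $\eta$ with $\eta^2\le q_\nu$ has a bounded orbit.
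\end{proof}

\begin{rmk}\label{constant}
Suppose that the action is ergodic and preserves $\mu$, and that in some measurable frame $D_xg=\alpha(g)$ does not depend on $x$. The distribution of an invariant form is an $\alpha(G)$-invariant measure. So (iii) holds if and only if no nonzero covector has a bounded $\alpha(G)$-orbit.

For a finitely generated $G\le GL_m(\Z)$ acting on $\mathbb T^m$, this last condition implies ergodicity, since it excludes finite orbits of nontrivial characters. Hence the warped system has geometric property (T) if and only if $G$ has property (T) and no nonzero covector has a bounded orbit. This contains Toyota's example, for arbitrary scales. It also applies to the stabilizer of a primitive vector in $SL_4(\Z)$, although that group preserves a nowhere vanishing vector field on $\mathbb T^4$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{ex}(1)]
Let $H=SL_4(\C)$, with Lie algebra $\mathfrak h$. For $j=2,3$ put $a_j=e^{2\pi i/3}j^{1/3}$ and $F_j=\Q(a_j,i)$. Let $*_j$ be the automorphism of $F_j$ that fixes $a_j$ and sends $i$ to $-i$. Put
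\[
\Gamma_j=\{\gamma\in SL_4(\Z[a_j,i]):(\gamma^{*_j})^{\mathsf T}\gamma=1\}.
\]
The field $\Q(a_j)$ has one real and one complex place. At these places the unitary group above becomes $SU(4)$ and $H$, respectively. So $\Gamma_j$ is a cocompact lattice in $H$, by the Borel--Harish-Chandra theorem and Godement's criterion. Let $\Gamma\le\Gamma_2$ be a torsion-free subgroup of finite index. It acts real-analytically on $Z=H/\Gamma_3$, preserving the volume of a right-invariant metric.

Suppose $\gamma\in\Gamma$ has a fixed point. Then it is conjugate to an element of $\Gamma_3$. The fields $F_2$ and $F_3$ are cubic over $\Q(i)$, and they are distinct because their ramification at $2$ differs. So the characteristic polynomial of $\gamma$ has coefficients in $\Z[i]$. The embedding $a_2\mapsto2^{1/3}$, $i\mapsto i$ fixes this polynomial and carries $\gamma$ into $SU(4)$. By Kronecker's theorem $\gamma$ has finite order, so $\gamma=1$. The action is therefore free.

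The group $\Gamma$ has property (T), and the action is ergodic by Moore's theorem. In a right-invariant frame the derivative is $\operatorname{Ad}$. A covector with bounded $\Gamma$-orbit has bounded $H$-orbit, by cocompactness. It is then fixed by every unipotent one-parameter subgroup, hence by $H$, and so it is zero. Corollary \ref{vol} and Remark \ref{constant} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(2)]
Keep $H$, $\Gamma$ and $Z$ as above. The group $G=\Gamma\times\Z$ does not have property (T). We use the fact that linear actions of lattices can give equivalence relations with property (T), as shown by Popa and Vaes \cite{PV}. We prove the quantitative form that we need.

\emph{The action.} Since $\Gamma$ is cocompact in $H$ and the unit sphere is compact, there is a finite set $\Sigma\subset\Gamma$ with the following property. Each $z\in\C^4\setminus\{0\}$ satisfies $|\gamma z|\le|z|/e$ and $|\gamma'z|\ge e|z|$ for some $\gamma,\gamma'\in\Sigma$. Put $b=\max_{\gamma\in\Sigma}\log\|\gamma^{\pm1}\|$, and choose $\beta>0$ with $|\Sigma|e^{8b-\beta}\le\frac14$.

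Write $S^1$ as the union of one point and consecutive closed arcs $I_k$, $k\in\Z$, of lengths proportional to $8^{-|k|}$. Let $f$ be the bi-Lipschitz homeomorphism of $S^1$ that maps each $I_k$ affinely onto $I_{k+1}$, preserving orientation. Let $\phi_u$ be the flow of the Lipschitz vector field equal to $\beta\operatorname{dist}(y,\partial I_k)\,\partial_y$ on $I_k$. It commutes with $f$. On $M=S^7\times S^1\times Z$, with $S^7\subset\C^4$, let $\gamma\in\Gamma$ and the generator of $\Z$ act by
\[
(\theta,y,w)\mapsto\Big(\frac{\gamma\theta}{|\gamma\theta|},\ \phi_{\log|\gamma\theta|}(y),\ \gamma w\Big),\qquad(\theta,y,w)\mapsto(e^{i}\theta,\ f(y),\ w).
\]
This is a Lipschitz action of $G$. It is free, because $\Gamma$ is free on $Z$ and $e^i$ has infinite order.

Parametrize the interior of $I_k$ by $u\mapsto\phi_u(\text{midpoint})$, and put $z=e^u\theta$. This identifies a conull subset of $M$ with $\Z\times(\C^4\setminus\{0\})\times Z$. In these coordinates $\Gamma$ acts linearly on $z$, and
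\begin{equation}\label{density}
d\mu=c\,8^{-|k|}e^{-\beta|u|-8u}\,dz\,dw .
\end{equation}
Let $H_1\cong\C^3\rtimes SL_3(\C)$ be the stabilizer in $H$ of the first basis vector $z_1$. It has property (T), and $\C^4\setminus\{0\}=H/H_1$. The right action of $H_1$ on $Y=\Gamma\backslash(H\times Z)\cong(\Gamma\backslash H)\times Z$ preserves a probability measure. It is ergodic by the Howe--Moore theorem. Hence $\Gamma$ is ergodic on $H/H_1\times Z$, and $G$ is ergodic on $M$.

\emph{Condition (iii).} On the piece $k=0$, the derivative is given by the representation $\alpha$ of $H$ on $V=\C^4\oplus\mathfrak h$. Let $q$ be a nontrivial invariant form. Then $(h,w)\mapsto q_{(0,hz_1,w)}\circ\alpha(h)$ descends to an $H_1$-equivariant map from $Y$ to the nonzero positive semidefinite forms on $V$. By Lemma \ref{linear}, $H_1$ has a nonzero bounded orbit in $V^*$. This orbit is a fixed point, since $H_1$ is generated by unipotent one-parameter subgroups. But $H_1$ fixes no nonzero covector on $\C^4$, and it has trivial centralizer in $\mathfrak h\cong\mathfrak h^*$. So (iii) holds.

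\emph{Conditions (i) and (ii).} Let $\pi$ be a representation of $\RR$, let $\zeta\in L^2(M;\VV)$, and put $\mathcal E=\langle\Delta_\pi\zeta,\zeta\rangle$. Note that $\|K_g^\pi\zeta-\zeta\|^2\le C_g\mathcal E$ for each $g$. By Lemma \ref{uniform}, it suffices to find an invariant section $\zeta_0$ with $\|\zeta-\zeta_0\|^2\le C\mathcal E$.

Let $D$ be a relatively compact Borel fundamental domain for $\Gamma\backslash H$. Consider the maps $F:H\times Z\to\VV$ that are square integrable on $D\times Z$ and satisfy
\[
F(\gamma h,\gamma w)=\pi(\gamma x,x)F(h,w),\qquad x=(0,hz_1,w).
\]
They form a Hilbert space on which $H_1$ acts unitarily by right translation. Put $\tilde\zeta(h,w)=\zeta(0,hz_1,w)$, and let $F$ be the element that equals $\tilde\zeta$ on $D\times Z$. A compact set $\Omega\subset H$ is covered by finitely many translates $\gamma D$, so
\[
\int_{\Omega\times Z}\|F-\tilde\zeta\|^2\le C_\Omega\,\mathcal E .
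\]
Since $\tilde\zeta$ is right $H_1$-invariant, a compact Kazhdan set of $H_1$ moves $F$ by at most $C\mathcal E^{1/2}$. So $F$ is within $C\mathcal E^{1/2}$ of an $H_1$-invariant vector. That vector descends to a $\Gamma$-invariant section over the piece $k=0$, which extends to a $G$-invariant section $\zeta_0$ on $M$. By ergodicity $\zeta_0$ has constant norm. Put $h_0(x)=\|\zeta(x)-\zeta_0(x)\|$ and $B=\{k=0,\ |u|\le b\}$. Taking $\Omega$ large, we obtain $\|h_0\|_{L^2(B)}\le C\mathcal E^{1/2}$.

Now define $\psi:M\setminus B\to M$ piecewise. If $k\ne0$, apply the generator of $\Z$ or its inverse so that $|k|$ decreases. If $k=0$ and $|u|>b$, apply an element of $\Sigma$ that decreases $|u|$ by at least $1$. All these maps preserve $dz\,dw$. So \eqref{density} gives
\[
\psi_*(\mu|_{M\setminus B})\le\big(\tfrac28+|\Sigma|e^{8b-\beta}\big)\mu\le\tfrac12\mu .
\]
Only finitely many group elements occur in $\psi$, so
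\[
\|h_0\|_{L^2(M\setminus B)}\le\|h_0\circ\psi\|_{L^2(M\setminus B)}+C\mathcal E^{1/2}\le2^{-1/2}\|h_0\|_{L^2(M)}+C\mathcal E^{1/2}.
\]
Together with the estimate on $B$, this gives $\|h_0\|_{L^2(M)}\le C\mathcal E^{1/2}$. Theorem \ref{main} now applies.
\end{proof}

\begin{rmk}\label{indep}
Each condition of Theorem \ref{main} can fail while the other two hold. For the action of $SO(5,\Z[\frac15])$ on $SO(5)$ considered in \cite{DT}, only (iii) fails. The action of $SL_2(\Z)$ on $\mathbb T^2$ has spectral gap and satisfies (iii) by Remark \ref{constant}. By Corollary \ref{obs}, it fails (ii).

For (i), we modify the blow-up construction of Katok and Lewis \cite{KL}. Remove the origin from $\mathbb T^3$, and replace the polar coordinates $(\theta,r)$ near it by $(\theta,s)$ with $s=1/\log(1/r)$. Add the sphere $s=0$ and identify its antipodal points. An element $g\in SL_3(\Z)$ acts in these coordinates by
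\[
(\theta,s)\mapsto\Big(\frac{g\theta}{|g\theta|},\ \frac{s}{1-s\log|g\theta|}\Big).
\]
We obtain a Lipschitz action on a closed manifold. Off a null set it is smoothly conjugate to the original action, so it is ergodic and satisfies (ii) and (iii). The set $\{s<\varepsilon\}$ has measure of order $\varepsilon$, and each generator changes it by a set of measure $O(\varepsilon^2)$. So (i) fails.
\end{rmk}

The action in Theorem \ref{ex}(2) is Lipschitz but not $C^1$. We do not know the answer to the following.

\begin{qustn}
Is there a free $C^\infty$ action on a closed manifold, by a group without property (T), whose warped system has geometric property (T)?
\end{qustn}

\appendix
\section*{Appendix: Proofs of Lemmas \ref{poincare} and \ref{symbol}}

\begin{proof}[Proof of Lemma \ref{poincare}]
All measures below are $\mu_t$. For sets $U,U'$ of positive measure, let $V(U,U')$ be the root mean square of $|\xi(x)-\xi(y)|$ over $U\times U'$. By Minkowski's inequality, $V$ satisfies the triangle inequality. We consider two kinds of steps between cells.

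First, if $t\,d(Q,Q')<1/3$, then $t\,d(x,y)<1$ on $Q\times Q'$. So $V(Q,Q')^2\le C\int_Q\mathsf e_\xi$. This includes the case $Q=Q'$.

Second, let $s\in S$. The set $sQ$ has measure bounded below and meets boundedly many cells. So there is a cell $Q^s$ for which $U=sQ\cap Q^s$ has measure bounded below. Then
\[
V(Q,Q^s)\le V(Q,s^{-1}U)+V(s^{-1}U,U)+V(U,Q^s).
\]
The outer terms are at most $CV(Q,Q)$ and $CV(Q^s,Q^s)$. For the middle term, change variables to get
\[
V(s^{-1}U,U)^2\le C\int_U|\xi(s^{-1}x)-\xi(x)|^2+CV(Q^s,Q^s)^2 .
\]
Hence $V(Q,Q^s)^2\le C\int_{Q\cup Q^s}\mathsf e_\xi$.

By \eqref{ball}, every cell of $N_R(Q)$ is reached from $Q$ by boundedly many steps. One first takes steps of the second kind along a word, and then steps of the first kind along a geodesic. These steps stay in some $N_{R'}(Q)$. Use the triangle inequality and sum over the pairs of cells in $N_R(Q)$.
\end{proof}

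\begin{proof}[Proof of Lemma \ref{symbol}]
Suppose that $T_n$ has a kernel $T_n(x,y)$ with respect to $\mu_t$, supported where $t\,d(x,y)\le R$. Define its rescaled kernel by $\tilde T_n(x,v)=T_n(x,x+v/t)$. The Jacobian of the exponential map tends to $1$ uniformly at the origin, so
\[
\|T\|_2=\limsup_n\|\tilde T_n\|_{L^2(M\times\R^m)} .
\]
This gives $\|\Op(k)\|_2=\|k\|_{L^2}$. It also shows that both sides of each of the three relations are continuous in $\|\cdot\|_2$ under bounded convergence of $k$ and $k'$. So we may assume that $k$ and $k'$ are continuous as functions on $TM$.

Let $y=x+v/t$ and $z=x+w/t$. The distance in $TM$ between $t\exp_y^{-1}(z)$ and $e_x(w-v)$ tends to $0$, uniformly in $x$ and in bounded $v,w$. Hence the rescaled kernels of $\Op(k)^*$ and $\Op(k)\Op(k')$ converge uniformly to $k^*$ and $k*k'$.

Finally put $h=g^{-1}$. By change of variables, the rescaled kernel of $K_g\Op(k)K_g^{-1}$ is
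\[
k\big(hx,\ t\,e_{hx}^{-1}\exp_{hx}^{-1}(h(x+v/t))\big)\,J_h(x+v/t).
\]
These functions have a common bound and vanish outside a common bounded set of $v$. Let $x$ be a Lebesgue point of $J_h$ at which $h$ is differentiable. Then they converge in $L^2(dv)$ to $k(hx,A(h,x)v)J_h(x)=(g\cdot k)(x,v)$. Dominated convergence in $x$ finishes the proof.
\end{proof}

\end{document}
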